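\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ri}{\mathcal{O}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Poin}{\mathcal{P}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\cc}{\mathrm{cc}}
\DeclareMathOperator{\ad}{ad}
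\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title[Bivariate zeta functions of unipotent group schemes]{Bivariate zeta functions of unipotent group schemes: a short proof of the local functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lins proved that almost all local factors of the bivariate representation and conjugacy class zeta functions of a unipotent group scheme are rational, uniformly under base extension, and satisfy functional equations. We give a shorter, self-contained proof. A telescoping identity carries out the sum over the congruence level before any integration takes place. The remaining integrals become products of geometric series on a resolution of singularities. The outcome is one explicit formula, which covers both zeta functions and satisfies the functional equation term by term.
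\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}
For a finite group $G$ and a complex variable $s$, put
\[
\zeta^{\irr}_G(s)=\sum_{\chi}\chi(1)^{-s},\qquad \zeta^{\cc}_G(s)=\sum_{C}|C|^{-s},
\]
where $\chi$ runs over the irreducible complex characters of $G$ and $C$ over its conjugacy classes.

Fix a number field $K$ with ring of integers $\ri$, a nilpotent $\ri$-Lie lattice $\Lambda$ of rank $h$, and the associated unipotent group scheme $\G$; see Section~\ref{groups}. Lins~\cite{Li} attached to $\G$ two Dirichlet series in two variables, which collect the polynomials $\zeta^{\irr}$ and $\zeta^{\cc}$ of all congruence quotients $\G(\ri/I)$. Both series are Euler products. Their factors are the case $\Lri=\ri_\p$ of the next definition, where $\ri_\p$ is the completion of $\ri$ at a nonzero prime ideal $\p$.

\begin{dfn}
Let $\Lri$ be a finite extension of $\ri_\p$, that is, the valuation ring of a finite extension of its field of fractions. Let $\Pp$ be its maximal ideal. The \emph{local bivariate representation} and \emph{conjugacy class zeta functions} of $\G(\Lri)$ are
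\[
\ZZ^{\ast}_{\G(\Lri)}(s_1,s_2)=\sum_{N=0}^{\infty}\zeta^{\ast}_{\G(\Lri/\Pp^N)}(s_1)\,|\Lri:\Pp|^{-Ns_2},\qquad \ast\in\{\irr,\cc\}.
\]
\end{dfn}

Since $|\G(\Lri/\Pp^N)|=|\Lri:\Pp|^{hN}$, these series converge for $\re(s_1)\ge0$ and $\re(s_2)>h$.

Functional equations under inversion of the prime were proved by Denef and Meuser~\cite{DM} for Igusa zeta functions of homogeneous polynomials. Voll~\cite{Vo} extended their theorem to a much larger class of $\p$-adic integrals. His result underlies the functional equations for representation zeta functions of $p$-adic analytic groups~\cite{AKOV} and of nilpotent groups~\cite{SV}, and those for Rossmann's ask zeta functions~\cite{Ro}. It also underlies the following theorem, which we reprove in full.

\begin{thm}[{Lins \cite[Theorem~1.4]{Li}}]\label{main}
Let $\ast\in\{\irr,\cc\}$. There are positive integers $l$ and $D$ and a rational function $R^{\ast}\in\Q(X_1,\dots,X_l,Y_1,Y_2)$ with the following property. For every nonzero prime ideal $\p\nmid D$ of $\ri$, of index $q$, there are nonzero algebraic integers $\lambda_1=q,\lambda_2,\dots,\lambda_l$ such that, for every finite extension $\Lri$ of $\ri_\p$, of inertia degree $f$,
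\begin{equation}\label{rat}
\ZZ^{\ast}_{\G(\Lri)}(s_1,s_2)=R^{\ast}(\lambda_1^f,\dots,\lambda_l^f,q^{-fs_1},q^{-fs_2}).
\end{equation}
Moreover, inverting $q$ and all the $\lambda_j$ gives
\begin{equation}\label{feq}
R^{\ast}(\lambda_1^{-f},\dots,\lambda_l^{-f},q^{fs_1},q^{fs_2})=-q^{f(h-s_2)}\ZZ^{\ast}_{\G(\Lri)}(s_1,s_2).
\end{equation}
\end{thm}

In \cite{Li}, and for the closely related \cite[Theorem~4.18]{Ro}, the level $N$ is turned into an additional integration variable. The integrand then involves maxima, and it is only piecewise monomial on a resolution of singularities. The resulting sums over polyhedral cones are inverted in \cite[Section~2]{Vo} by means of Stanley's reciprocity theorem.

We sum over $N$ first. By Lemma~\ref{tele}, this sum is a fixed linear combination of \emph{monomials} whose exponents are \emph{linear} in the elementary divisor type of a matrix. No cones arise, so we need neither Stanley's theorem nor the results on integrals from \cite{Vo} and \cite{AKOV}. We also work with an arbitrary basis of $\Lambda$. This removes the bases adapted to the centre and the derived lattice, and the separate treatment of primitive vectors at each level, that occur in \cite[Section~4]{Li}.

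Apart from textbook facts, we quote three general theorems: the orbit method for finite $p$-groups, Hironaka's principalisation theorem, and the cohomological formula for point counts over finite fields. They are stated as Theorems~\ref{orbit}, \ref{hironaka} and~\ref{weil}. The earlier proof depends on all three as well.

\begin{rmk}
Several steps below are known arguments, written out here so that the proof is complete. Section~\ref{linear} follows O'Brien and Voll \cite[Section~3]{OV} and Lins \cite[Section~4.1]{Li}. Averaging over the whole Lie lattice is the point of view of Rossmann~\cite{Ro}. The computation on the resolution is that of Denef~\cite{Den}, extended to ideals in \cite{VZ} and \cite{Vo}. Passing to closed strata in order to use Poincar\'e duality is the idea of Denef and Meuser~\cite{DM}. Our contribution is the reduction to monomial integrands by Lemma~\ref{tele}, and the resulting formula~\eqref{formula}. The lemma itself is elementary, and resembles Brion's vertex formula~\cite{Br} in dimension one; we have not seen it used for this purpose.
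\end{rmk}

\subsection{Application: class number zeta functions}
At $s_1=0$, both bivariate zeta functions become the generating series $\zeta^{\mathrm{k}}_{\G(\Lri)}(s_2)$ of the class numbers of the groups $\G(\Lri/\Pp^N)$. No denominator in our formula vanishes identically under this specialisation. Hence, for $\p\nmid D$, the series $\zeta^{\mathrm{k}}_{\G(\Lri)}(s)$ is rational, and inverting the parameters multiplies it by $-q^{f(h-s)}$. This recovers \cite[Section~1.2]{Li}. The functional equation for ask zeta functions follows in the same way; see Remark~\ref{ask}.

\section{Group schemes obtained from nilpotent Lie lattices}\label{groups}

An $\ri$-Lie lattice is a Lie algebra over $\ri$ which is free of finite rank as a module. Let $c$ be the nilpotency class of $\Lambda$. If $[\Lambda,\Lambda]\subseteq c!\,\Lambda$, then the Hausdorff series is a polynomial group law with coefficients in $\ri$, and it defines $\G$; see \cite[Section~2.1.2]{SV}. For $c=2$, the divisibility hypothesis can be dropped by using coordinates of the second kind \cite[Section~2.4.1]{SV}. Once $2$ is inverted, this is only a change of coordinates.

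For a nilpotent Lie ring $\g$ of $p$-power order and class less than $p$, write $\exp(\g)$ for the set $\g$ with the group law given by the Hausdorff series. All that we need about $\G$ is that, in either construction,
\[
\G(\Lri/\Pp^N)\cong\exp(\Lambda\otimes_\ri\Lri/\Pp^N)\qquad\text{if }\p\nmid 2\cdot c!.
\]
Conjugation by $x$ in $\exp(\g)$ is the map $\Ad_x=e^{\ad_x}$. Through these maps, $\exp(\g)$ acts on $\widehat{\g}=\Hom(\g,\C^\times)$.

\begin{thm}[{Orbit method; \cite[Theorem~2.6]{BS}, \cite[Theorem~4.4]{GS}}]\label{orbit}
Let $p$ be odd and $\g$ as above. The irreducible complex characters of $\exp(\g)$ are in bijection with the orbits $\Omega\subseteq\widehat{\g}$, and the character attached to $\Omega$ has degree $|\Omega|^{1/2}$.
\end{thm}

\section{Bivariate zeta functions and \texorpdfstring{$\p$}{p}-adic integrals}

Throughout, $\Lri$ is a finite extension of $\ri_\p$ with normalised valuation $v$ and uniformiser $\pi$. We put $\Lri_N=\Lri/\Pp^N$ and $Q=|\Lri/\Pp|=q^f$. Haar measure on $\Lri^n$ has total mass $1$.

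Let $M$ be a matrix of linear forms in $\ri[T_1,\dots,T_h]$. For $x\in\Lri_N^h$, let $\ell_M(x)$ be the length of the image of $M(x)$, so that this image has $Q^{\ell_M(x)}$ elements. For complex numbers $t,y$ with $|t|,|y|<1$, define
\[
\Poin_M(t,y)=\sum_{N=0}^{\infty}t^N\,Q^{-hN}\sum_{x\in\Lri_N^h}y^{\ell_M(x)}.
\]
We show that both zeta functions are series of this kind, and then evaluate $\Poin_M$ for arbitrary $M$.

\subsection{Class sizes and character degrees}\label{linear}
Choose any basis $e_1,\dots,e_h$ of $\Lambda$ and write $[e_i,e_j]=\sum_k\gamma_{ij}^ke_k$. Consider the $h\times h$ matrices
\[
A=\Bigl(\sum_i\gamma_{ij}^kT_i\Bigr)_{kj},\qquad B=\Bigl(\sum_k\gamma_{ij}^kT_k\Bigr)_{ij}.
\]
Thus $A(x)$ is the matrix of $\ad_x$, and $B(\xi)$ is the Gram matrix of the alternating form $(x,x')\mapsto\xi\cdot[x,x']$, where $\cdot$ is the dot product in these coordinates.

\begin{pps}\label{toP}
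If $\p\nmid2\cdot c!$, then
\[
\ZZ^{\cc}_{\G(\Lri)}(s_1,s_2)=\Poin_A(Q^{h-s_2},Q^{-1-s_1}),\qquad
\ZZ^{\irr}_{\G(\Lri)}(s_1,s_2)=\Poin_B(Q^{h-s_2},Q^{-1-s_1/2}).
\]
\end{pps}

\begin{proof}
Fix $N\ge1$; the terms with $N=0$ all equal $1$. Let $\g=\Lambda\otimes\Lri_N=\Lri_N^h$ and $G=\exp(\g)$. For $x\in\g$ we have
\[
\Ad_x-1=\ad_x\circ\, U_x=U_x\circ\ad_x,\qquad U_x=\sum_{i=0}^{c-1}\frac{\ad_x^i}{(i+1)!}.
\]
The map $U_x$ is unipotent, hence invertible. So $\Ad_x-1$ and $\ad_x$ have the same kernel and the same image.

By the statement on kernels, the centraliser of $x$ in $G$ is $\ker A(x)$. The class of $x$ therefore has $Q^{\ell_A(x)}$ elements, and
\[
\zeta_G^{\cc}(s_1)=\sum_{x\in\Lri_N^h}Q^{-(1+s_1)\ell_A(x)}.
\]

Choose an additive character $\psi$ of $\Lri_N$ which is nontrivial on the unique minimal ideal. Then $\ker\psi$ contains no nonzero ideal. Hence $\xi\mapsto\omega_\xi$, where $\omega_\xi(x)=\psi(\xi\cdot x)$, is an injection $\Lri_N^h\to\widehat\g$, and so a bijection. By the statement on images, $x$ fixes $\omega_\xi$ if and only if $\omega_\xi$ is trivial on $[x,\g]$. As $\xi\cdot[x,\g]$ is an ideal of $\Lri_N$, this means that $\xi\cdot[x,\g]=0$, that is, $x\in\ker B(\xi)$. The orbit of $\omega_\xi$ therefore has $Q^{\ell_B(\xi)}$ elements, and Theorem~\ref{orbit} gives
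\[
\zeta_G^{\irr}(s_1)=\sum_{\xi\in\Lri_N^h}Q^{-(1+s_1/2)\ell_B(\xi)}.
\]
Multiply by $Q^{-Ns_2}$ and sum over $N$.
\end{proof}

\subsection{\texorpdfstring{$\p$}{p}-adic integrals}
A matrix of rank $r$ over a discrete valuation ring with uniformiser $\pi$ has nonzero elementary divisors $\pi^{m_1},\dots,\pi^{m_r}$, where $0\le m_1\le\dots\le m_r$. We call $\m=(m_1,\dots,m_r)$ its \emph{type}. The least valuation of a $k\times k$ minor is $m_1+\dots+m_k$. If the matrix is alternating, then $r$ is even and $m_{2j-1}=m_{2j}$ for all $j$.

From now on, $r$ is the rank of $M$ over $K(T_1,\dots,T_h)$. For $1\le k\le r$ and $\m\in\Z^r$, put
\[
\delta_k=\frac1{1-ty^k}-\frac1{1-ty^{k-1}},\qquad
w_k(\m)=t^{m_k}\,y^{\sum_{j\le k}(m_k-m_j)}.
\]
These monomials satisfy
\begin{equation}\label{hom}
w_k(\m+\m')=w_k(\m)\,w_k(\m'),\qquad w_k(1,\dots,1)=t.
\end{equation}
If $\m$ is a type, then both exponents are nonnegative, so $|w_k(\m)|\le1$. Write $a_+=\max(a,0)$.

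\begin{lem}\label{tele}
For integers $0\le m_1\le\dots\le m_r$,
\[
\sum_{N=0}^\infty t^Ny^{\sum_{j\le r}(N-m_j)_+}=\frac1{1-t}+\sum_{k=1}^r\delta_k\,w_k(\m).
\]
\end{lem}

\begin{proof}
Let $\Phi_k=\sum_{N\ge0}t^Ny^{\sum_{j\le k}(N-m_j)_+}$, so that $\Phi_0=1/(1-t)$. The terms of $\Phi_k$ and $\Phi_{k-1}$ with $N<m_k$ agree. Their terms with $N=m_k+e$, where $e\ge0$, are $w_k(\m)(ty^k)^e$ and $w_k(\m)(ty^{k-1})^e$, respectively. Hence $\Phi_k-\Phi_{k-1}=\delta_kw_k(\m)$. Sum over $k$.
\end{proof}

For $x\in\Lri^h$ outside a null set, $M(x)$ has rank $r$; let $\m(x)$ be its type. The image of $M(x)$ modulo $\Pp^N$ has length $\sum_j(N-m_j(x))_+$, and each residue class modulo $\Pp^N$ has measure $Q^{-hN}$. So $\Poin_M$ is the integral over $\Lri^h$ of the series in Lemma~\ref{tele}, and
\begin{equation}\label{int}
\Poin_M(t,y)=\frac1{1-t}+\sum_{k=1}^r\delta_k\int_{\Lri^h}w_k(\m(x))\,dx.
\end{equation}

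\begin{exm}
Let $\Lambda$ be the Heisenberg lattice, with $[e_1,e_2]=e_3$ central. For $A$ we have $r=1$ and $m_1(x)=\min(v(x_1),v(x_2))$, so the integral in \eqref{int} is $(1-Q^{-2})/(1-Q^{-2}t)$. For $B$ we have $r=2$ and $m_1(x)=m_2(x)=v(x_3)$, so both integrals are $(1-Q^{-1})/(1-Q^{-1}t)$. Hence
\[
\Poin_A=\frac{1-Q^{-2}ty}{(1-ty)(1-Q^{-2}t)},\qquad
\Poin_B=\frac{1-Q^{-1}ty^2}{(1-ty^2)(1-Q^{-1}t)}.
\]
For odd $Q$, Proposition~\ref{toP} turns these into the formulae of \cite{Li}:
\[
\ZZ^{\cc}=\frac{1-Q^{-s_1-s_2}}{(1-Q^{2-s_1-s_2})(1-Q^{1-s_2})},\qquad
\ZZ^{\irr}=\frac{1-Q^{-s_1-s_2}}{(1-Q^{1-s_1-s_2})(1-Q^{2-s_2})}.
\]
\end{exm}

\subsection{An explicit formula}
If $r=0$, then $\Poin_M=1/(1-t)$ and there is nothing to compute. In this subsection, assume that $r\ge1$.

\begin{thm}[{Hironaka \cite{Hi}; see \cite[Theorem~3.21]{Ko}}]\label{hironaka}
Let $\mathcal I$ be a nonzero ideal sheaf on $\PP^{n}_K$. There are a smooth projective $K$-variety $V$ and a morphism $\sigma\colon V\to\PP^n_K$, which is an isomorphism over the complement of the zero locus of $\mathcal I$, such that $\mathcal I\cdot\ri_V$ is the ideal of a divisor with simple normal crossings.
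\end{thm}

Let $\mathcal I_k$ be the ideal sheaf on $\PP^{h-1}$ generated by the $k\times k$ minors of $M$. Apply the theorem to $\mathcal I_1\cdots\mathcal I_r$, and let $E_i$, $i\in S$, be the irreducible components of the divisor. A factor of an invertible ideal is invertible. So there are integers $n_{ki}\ge0$ and $\nu_i\ge1$ such that
\begin{equation}\label{data}
\mathcal I_k\cdot\ri_V=\ri_V\Bigl(-\sum_in_{ki}E_i\Bigr),\qquad
\operatorname{div}(\operatorname{Jac}\sigma)=\sum_i(\nu_i-1)E_i .
\end{equation}
Put $\mathbf a_i=(n_{1i},\,n_{2i}-n_{1i},\,\dots,\,n_{ri}-n_{r-1,i})$. This vector is a type: it is the type of $M$, dehomogenised in a suitable standard chart, over the local ring of $V$ at the generic point of $E_i$.

For $I\subseteq S$, put $E_I=\bigcap_{i\in I}E_i$, with $E_\emptyset=V$. By spreading out \cite[\S8 and \S17.7]{EGA}, there is a positive multiple $D$ of $2\cdot c!$ such that $V$, $\sigma$ and the divisors $E_i$ have models over $\ri[1/D]$ on which \eqref{data} holds, and on which each $E_I$ is either empty or smooth and projective of pure relative dimension $h-1-|I|$. We use the same letters for these models. None of these choices depends on $\p$ or $\Lri$.

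\begin{pps}\label{explicit}
Let $\p\nmid D$, and put $z_{ki}=Q^{-\nu_i}w_k(\mathbf a_i)$. Then
\begin{equation}\label{formula}
\Poin_M(t,y)=\frac1{1-t}+\frac{Q-1}{Q^h-t}\sum_{k=1}^r\delta_k\sum_{I\subseteq S}|E_I(\F_Q)|\prod_{i\in I}\frac{Qz_{ki}-1}{1-z_{ki}}.
\end{equation}
\end{pps}

\begin{proof}
Fix $k$ and write $w(x)=w_k(\m(x))$. We evaluate the $k$th integral in \eqref{int}.

Since $M$ is linear, $\m(\pi x)=\m(x)+(1,\dots,1)$. By \eqref{hom}, this gives $w(\pi x)=t\,w(x)$. So $\pi\Lri^h$ contributes $Q^{-h}t\int_{\Lri^h}w$ to the integral. On the complement of $\pi\Lri^h$, the function $w$ factors through $\PP^{h-1}(\Lri)$. Give $\PP^{h-1}(\Lri)$ the measure which is Haar measure on each standard chart $\{x_j=1\}=\Lri^{h-1}$. The image of Haar measure on $\Lri^h\setminus\pi\Lri^h$ is $1-Q^{-1}$ times this measure. Thus
\begin{equation}\label{proj}
\int_{\Lri^h}w=\frac{1-Q^{-1}}{1-Q^{-h}t}\int_{\PP^{h-1}(\Lri)}w.
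\end{equation}

As $V$ is proper and $\sigma$ is birational, $\sigma\colon V(\Lri)\to\PP^{h-1}(\Lri)$ is an analytic isomorphism outside null sets. We may therefore compute on $V(\Lri)$, by the change of variables formula \cite[Section~7.4]{Ig}.

Let $P\in V(\F_Q)$ and $J=\{i\in S: P\in E_i\}$. Since $E_J$ is smooth of codimension $|J|$, local equations $u_i$ of the $E_i$, $i\in J$, are part of a system $u$ of \'etale coordinates over $\Lri$ which vanish at $P$. By Hensel's lemma, $u$ identifies the set of points of $V(\Lri)$ that reduce to $P$ with $(\pi\Lri)^{h-1}$. The map $\sigma$ sends this set into a standard chart. By \eqref{data}, its Jacobian has absolute value $\prod_{i\in J}Q^{-(\nu_i-1)v(u_i)}$. Also by \eqref{data}, the least valuation of a $j\times j$ minor of $M$ at $\sigma(u)$ is $\sum_{i\in J}n_{ji}v(u_i)$, for every $j\le r$. Taking differences and using \eqref{hom}, we obtain
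\[
\m(\sigma(u))=\sum_{i\in J}v(u_i)\,\mathbf a_i,\qquad
w(\sigma(u))=\prod_{i\in J}w_k(\mathbf a_i)^{v(u_i)}.
\]
The elements of valuation $e$ in $\Lri$ form a set of measure $(1-Q^{-1})Q^{-e}$, and $|z_{ki}|<1$. Hence the points reducing to $P$ contribute
\[
Q^{-(h-1-|J|)}\prod_{i\in J}\Bigl((1-Q^{-1})\sum_{e\ge1}z_{ki}^{e}\Bigr)
=Q^{1-h}\prod_{i\in J}\Bigl(1+\frac{Qz_{ki}-1}{1-z_{ki}}\Bigr).
\]
Expand the last product as a sum over $I\subseteq J$, and note that $I\subseteq J$ if and only if $P\in E_I$. Summing over $P$ gives
\[
\int_{\PP^{h-1}(\Lri)}w=Q^{1-h}\sum_{I\subseteq S}|E_I(\F_Q)|\prod_{i\in I}\frac{Qz_{ki}-1}{1-z_{ki}}.
\]
Insert this into \eqref{proj} and then into \eqref{int}.
\end{proof}

\subsection{Local functional equations: proof of Theorem~\ref{main}}
We use the following form of the Weil conjectures.

\begin{thm}[{Grothendieck, Deligne; \cite[\S\S1--2]{Del}, \cite[Chapter~VI]{Mi}}]\label{weil}
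Let $E$ be a smooth projective scheme of pure relative dimension $d$ over $\ri[1/D]$, with $D$ even. There are signs $\varepsilon_1,\dots,\varepsilon_b\in\{\pm1\}$ such that, for every nonzero prime ideal $\p\nmid D$, of index $q$, there are nonzero algebraic integers $\alpha_1,\dots,\alpha_b$ with
\[
\sum_j\varepsilon_j\alpha_j^{f}=|E(\F_{q^f})|,\qquad
\sum_j\varepsilon_j\alpha_j^{-f}=q^{-fd}\,|E(\F_{q^f})|\qquad\text{for all }f\ge1.
\]
\end{thm}

The $\alpha_j$ are the Frobenius eigenvalues on the $2$-adic cohomology of the fibre at $\p$. The first identity is the trace formula and the second follows from Poincar\'e duality. By smooth and proper base change, the number $b$ and the signs do not depend on $\p$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=A$ if $\ast=\cc$, and $M=B$ if $\ast=\irr$. If $r=0$, take $D=2\cdot c!$ and read the sum over $k$ in \eqref{formula} as empty.

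Apply Theorem~\ref{weil} to each nonempty $E_I$, obtaining signs $\varepsilon_{Ij}$ and algebraic integers $\alpha_{Ij}$. Let $\mathbf X$ be the tuple consisting of a variable $X_1$ and one variable $X_{Ij}$ for each pair $(I,j)$. Let $\lambda$ be the corresponding tuple $(q,(\alpha_{Ij}))$. On the right-hand side of \eqref{formula}, replace $Q$ by $X_1$, also inside the $z_{ki}$, and replace $|E_I(\F_Q)|$ by $\sum_j\varepsilon_{Ij}X_{Ij}$. This defines $W_M\in\Q(\mathbf X,t,y)$, independently of $\p$ and $\Lri$, and
\begin{equation}\label{W}
\Poin_M(t,y)=W_M(\lambda^f,t,y).
\end{equation}
Since $\nu_i\ge1$, no denominator vanishes identically when $X_1=Q^{\pm1}$.

Now replace $(\lambda^f,t,y)$ by $(\lambda^{-f},t^{-1},y^{-1})$. This inverts $Q$ and every $z_{ki}$. Each constituent of \eqref{formula} is multiplied by the factor shown below it:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c|c}
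\dfrac1{1-t}&\dfrac{Q-1}{Q^h-t}&\delta_k&|E_I(\F_Q)|&\dfrac{Qz_{ki}-1}{1-z_{ki}}\\[1ex]\hline
-t&Q^{h-1}t&-1&Q^{|I|-(h-1)}&Q^{-1}
\end{array}
\]
The third entry follows from $\frac1{1-a^{-1}}=1-\frac1{1-a}$, the fourth is Theorem~\ref{weil}, and the others are immediate. The summand indexed by $(k,I)$ is thus multiplied by
\[
Q^{h-1}t\cdot(-1)\cdot Q^{|I|-(h-1)}\cdot Q^{-|I|}=-t,
\]
just as $1/(1-t)$ is. Therefore
\begin{equation}\label{Wfeq}
W_M(\lambda^{-f},t^{-1},y^{-1})=-t\,W_M(\lambda^f,t,y).
\end{equation}

Next, $W_B$ is a rational function of $\mathbf X$, $t$ and $y^2$. Indeed, $B$ is alternating, so $r$ is even and the entries of each type $\mathbf a_i$ come in equal pairs. Hence $w_{2j-1}(\mathbf a_i)=w_{2j}(\mathbf a_i)$, and this monomial has even degree in $y$. The terms $k=2j-1$ and $k=2j$ of \eqref{formula} therefore combine, with coefficient
\[
\delta_{2j-1}+\delta_{2j}=\frac1{1-ty^{2j}}-\frac1{1-ty^{2j-2}}.
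\]
Write $W_B(\mathbf X,t,y)=\widetilde W_B(\mathbf X,t,y^2)$, and define
\[
R^{\cc}=W_A(\mathbf X,\,X_1^hY_2,\,X_1^{-1}Y_1),\qquad
R^{\irr}=\widetilde W_B(\mathbf X,\,X_1^hY_2,\,X_1^{-2}Y_1).
\]
Proposition~\ref{toP} and \eqref{W} give \eqref{rat}. The two substitutions are monomial, so they commute with inverting all variables. Hence \eqref{Wfeq}, with $t=q^{f(h-s_2)}$, gives \eqref{feq}.
\end{proof}

\begin{rmk}\label{ask}
The proofs of \eqref{formula} and \eqref{Wfeq} apply to every matrix $M$ of linear forms over $\ri$. If $M$ has $d$ columns, then the coefficient of $T^N$ in $\Poin_M(Q^dT,Q^{-1})$ is the average size of the kernel of $M(x)$ on $\Lri_N^d$. So this series is an ask zeta function, and \eqref{Wfeq} specialises to Rossmann's functional equation \cite[Theorem~4.18]{Ro}, with its factor $-Q^dT$.
\end{rmk}

\end{document}
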